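\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\malc{\mathcal Malc}
\def\alt{\mathcal Alt}
\def\OO{\mathbb O}
\def\MM{\mathbb M}
\def\JJ{\mathcal J}
\def\x{\mathbf x}
\def\rad{\mathfrak r}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Malcev operad and the radical of the alternative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Shirshov's problem \cite[1.160]{dn} asks for bases of free alternative and free Malcev
algebras. Even the dimensions were unknown, and in \cite{dz} the Poincar\'e series of the
alternative operad is posed as a challenge. Here we determine all components of the Malcev
operad, with their symmetric group actions. Its dimension sequence is
$$
1,\ 1,\ 3,\ 10,\ 44,\ 210,\ 1112,\ 6636,\ 47175,\ \dots
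$$
We then prove that the radical of the free alternative algebra is generated by two explicit
elements, and find the Poincar\'e series of the alternative operad modulo the radical.
The series of the radical itself is not obtained. No computer calculations are used.

\section{The Malcev operad and the alternative operad}\label{intro}

The ground field has characteristic zero. We write $a\circ b=ab+ba$,
$(a,b,c)=(ab)c-a(bc)$, and $J(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b]$.
An algebra is \textit{alternative} if its associator is skew-symmetric. In that case
$J(a,b,c)=6(a,b,c)$, and the commutator makes it a \textit{Malcev algebra}, that is, an
anticommutative algebra with $J(a,[a,b],c)=[J(a,b,c),a]$. Malcev algebras satisfy Sagle's
identity \cite{sagle}
\begin{equation}\label{sagle}
2[w,J(a,b,c)]=J(w,a,[b,c])+J(w,b,[c,a])+J(w,c,[a,b]).
\end{equation}

Let $A$ and $M$ be the free alternative algebra (without unit) and the free Malcev algebra of
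countable rank. Their multilinear parts form the operads $\alt$ and $\malc$. Let $D\subset A$
be the ideal generated by associators; it is spanned by the elements $(a,b,c)$ and $(a,b,c)d$.
Let $\JJ\subset M$ be the span of the values of $J$, an ideal by (\ref{sagle}).
We denote by $\OO$ the Cayley octonions, with orthonormal basis $e_0,\dots,e_7$ and trace
$t(a)=a+\bar a$, and by $\MM$ the Malcev algebra of traceless octonions.

Bases of the free algebras are known for three generators (Iltyakov \cite{ilt}, Kornev
\cite{kornev}) and for one odd generator (Shestakov \cite{sh}, Shestakov and Zhukavets
\cite{sz}). A conjectural character formula for $A$ was refuted in \cite{dots}.
The main difficulty is that $M$ has nonzero elements vanishing both on Lie algebras and on
$\MM$, as Filippov discovered \cite{fil1}. Likewise, $A$ has a nonzero radical $\rad$. It
consists of the elements of $D$ vanishing on $\OO$ \cite[Chapter 13]{zsss}, and it is nilpotent
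\cite{zs}. Our way of letting traces act on relatively free algebras follows ideas of Razmyslov
\cite{razm} and Filippov \cite{fil2}.

An \textit{instance} of a multilinear expression is the result of substituting elements of the
free algebra for its variables. The notation $X(n)$ means the multilinear part of degree $n$
of $X$, and $\Sk$ means skew-symmetrization over all variables. A partition stands for an
irreducible $S_n$-module or for the corresponding Schur functor; tensor products are those of
functors. A list of variables $x_1,x_2,\dots$ is abbreviated to $\x$, and $\hat\x_i$ is this
list without $x_i$.

Both operads are cyclic. Put
$$
F=S^2M/\big(\langle[a,b],c\rangle-\langle a,[b,c]\rangle\big),\qquad C=A/[A,A],
$$
where $\langle a,b\rangle$ is the symmetric product. The class of $a$ in $C$ is written $t(a)$,
and $t((ab)c)=t(a(bc))$. We regard $t(ab)$ as $\langle a,b\rangle$; this maps $F$ to $C$, and
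lets us evaluate $F$ on $\MM$. Monomials in $F$ and $C$ are unrooted trees, planar in the case
of $C$. Choosing a leaf as the root gives the following standard fact.

\begin{lemma}\label{root}
The map $f\mapsto\langle f,x_{n+1}\rangle$ identifies $M(n)$ with $F(n+1)$, and $A(n)$ with
$C(n+1)$. Given a set $\Sigma$ of multilinear elements of $F$ or $C$, the span of their
instances corresponds to the T-ideal generated by all $f$ such that
$\langle f,y\rangle\in\Sigma$ for some variable $y$.
\end{lemma}

The form $\psi(a,b,c,d)=\langle J(a,b,c),d\rangle$ is skew-symmetric. The Malcev identity
amounts to $\psi(a,b,[a,b],c)=0$, a relation of type $(2,2,1)$. The values of $\psi$ span a
subspace $\Psi\subset F$, and $\Psi(n+1)\simeq\JJ(n)$.

We will often use an elementary lemma on multilinear functions.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item[(i)] A function symmetric in $a,b$ and skew-symmetric in $b,c$ is zero.
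\item[(ii)] Let $f(a,b;x_1,\dots,x_k)$, $k\ge2$, be skew-symmetric in $a,b$ and in $\x$, and
vanish for $x_1=a$, $x_2=b$. Then $f(a,b;\x)=f'(a;b,\x)-f'(b;a,\x)$ for a unique $f'$
skew-symmetric in its last $k+1$ arguments. This $f'$ is a linear combination of permutations
of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cube of the product of the two transpositions is the identity, and it acts as $-1$.
(ii) By (i), the map $f'\mapsto f$ embeds $\Lambda^1\otimes\Lambda^{k+1}$ into
$\Lambda^2\otimes\Lambda^k$. By Pieri's rule the complement is $(2,2,1^{k-2})$, and the
hypothesis says that this component of $f$ vanishes.
\end{proof}

\section{Relations between traces of octonions}

Let $T$ be the symmetric algebra of $C$, i.e., the algebra of trace polynomials, and let $T_D$
be its ideal generated by $t(D)$. Put
$$
\kappa(a,b)=a\circ b-t(a)b-t(b)a+t(a)t(b)-t(ab),\qquad \chi(a,b,c)=t(\kappa(a,b)c).
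$$
The function $\chi$ is symmetric. Let $H$ be the ideal of $T$ generated by its values.
By the Razmyslov--Procesi theorem \cite{procesi,razm}, the trace polynomials vanishing on
$2\times2$ matrices, or on quaternions, form the ideal $H+T_D$.

A \textit{quadratic algebra} over a commutative algebra $S$ is a unital alternative $S$-algebra
with an $S$-linear form $t$ such that $t(1)=2$, $t([a,b])=0$ and $\kappa(a,b)=0$. We set
$\bar a=t(a)-a$.

The next statement is a form of the second fundamental theorem for $G_2$; other forms are in
\cite{schwarz} and \cite{kup}. We give a direct proof.

\begin{proposition}\label{sft}
A trace polynomial vanishes on $\OO$ if and only if it lies in $H$.
\end{proposition}

\begin{proof}
Clearly $H$ vanishes on $\OO$. The converse holds in degrees $\le4$, since there the multilinear
part of $T_D$ is spanned by $\psi$, which is nonzero on $\OO$. Put $S=T/H$. Let $A^\sharp$ be
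$A$ with a unit adjoined, and let $B$ be the quotient of $T\otimes A^\sharp$ by the ideal
$\mathfrak a$ generated by $H$ and all $\kappa(a,b)$. This is a quadratic algebra over $S$.

\textit{Step 1. For two variables $y,z$, there is a map $\Delta$ from the part of $S$ bilinear
in $y,z$ to the part free of $y,z$, linear over the latter, which on $\OO$ is the contraction
$f\mapsto\sum_if(e_i,\bar e_i/2)$.}

In this step $A,T,S,B$ are built on the remaining variables, unless $y$ is mentioned.
Write $a\otimes b$ for the operator $y\mapsto t(by)a$. In any quadratic algebra,
\begin{equation}\label{LR}
R_a=L_{\bar a}+a\otimes1-1\otimes\bar a,\qquad L_aL_b=L_{ba}+\Phi(a,b),
\end{equation}
where $\Phi(a,b)$ is a fixed bilinear expression made of operators $c\otimes d$. The first
formula says that $\kappa(a,y)=0$. The second results from applying the first to
$a(yb)+y(ab)=(a\circ y)b$.

Let $W$ be the formal direct sum of $\{L_a:a\in B\}\simeq B$ and $B\otimes_SB$. It acts on $B$.
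Define a product on $W$ by the second formula of (\ref{LR}) and by
$$
U(c\otimes d)=U(c)\otimes d,\qquad (c\otimes d)U=c\otimes U^*(d),
$$
where $L_a^*=R_a$ and $(a\otimes b)^*=b\otimes a$. The action on $B$ respects products. Put
$\Tr L_a=4t(a)$ and $\Tr(a\otimes b)=t(ab)$; on $\OO$ this is the usual trace of operators.

The trace of any product having a factor $c\otimes d$ is $t(d\,U(c))$, where $U$ is the
composition of the other factors in cyclic order. Identities between traces of products of at
most four factors $L_a$ have degree $\le4$, so they may be checked on $\OO$. Hence the form
$\Tr(UU')$ is symmetric and associative, and its kernel $Z$ is an ideal. For the same two
reasons, $Z$ contains every expression of degree $\le3$ that acts as zero on all quadratic
algebras, and $Z$ contains all associators. Thus $W/Z$ is an associative algebra with unit
$L_1$ and trace $\Tr$.

The part of $T\otimes A^\sharp$ linear in $y$ is an algebra under composition. By Lemma
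\ref{root} it is $T\otimes(\mathcal U\oplus A^\sharp\otimes A^\sharp)$, where $\mathcal U$ is
generated by $L_a,R_a$ subject to the linearized alternative laws, which have degree $2$.
So (\ref{LR}) gives a homomorphism from this algebra to $W/Z$. The part of $\mathfrak a$
linear in $y$ is the ideal generated by the operators $y\mapsto\kappa(a,y)$ and by
multiplications by elements of $\mathfrak a$. All of these go to zero.

Finally, a trace polynomial bilinear in $y,z$ is uniquely written as $t(U(y)z)$. If it lies
in $H$, then $U(y)\in\mathfrak a$, because $\chi$ is symmetric. We put
$\Delta\,t(U(y)z)=\Tr U$.

\textit{Step 2.} Let $f\in T$ vanish on $\OO$. Take new variables $y_1,y_2,y_3$, and put
$$
i=2y_1-t(y_1),\quad j=[y_1,y_2],\quad l=(y_1,y_2,y_3),\quad h=t(i^2)t(j^2)t(l^2).
$$
The polynomial $h$ is nonzero on $\OO$. Each of $i,j,l$ is orthogonal, for the form $t(ab)$, to
the unital subalgebra generated by the preceding ones. Extend scalars to the ring $S'$ obtained
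from $S[h^{-1}]$ by adjoining square roots of $-i^2,-j^2,-l^2$.

We use Hurwitz's doubling argument. If $w$ is orthogonal to a unital subalgebra $E$ of a
quadratic algebra, then so is $Ew$, and for $a,b\in E$
$$
wa=\bar aw,\quad a(bw)=(ba)w,\quad (aw)b=(a\bar b)w,\quad (aw)(bw)=w^2\,\bar ba.
$$
So $i,j,l$ generate a copy of $\OO\otimes S'$ in $B\otimes_SS'$. If $w$ is orthogonal to this
copy, the second formula gives $(a,b,c)w=0$ for all $a,b,c\in\OO$, whence $w=0$. Thus
$B\otimes_SS'=\OO\otimes S'$, and $f=0$ in $S'$. As $S'$ is free over $S[h^{-1}]$, we get
$h^rf\in H$ for some $r$.

Linearizing, $u(y_1,\dots,y_m)f\in H$, where $u$ is multilinear, has rational coefficients,
and is nonzero on $\OO$. Multiply by $u(\bar z_1,\dots,\bar z_m)$ and contract each $y_s$ with
$z_s$ by Step 1. The result is $2^{-m}\sum u(e_{i_1},\dots,e_{i_m})^2\cdot f\in H$, and the
coefficient is a positive rational number.
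\end{proof}

By a \textit{relation for $\psi$} we mean a multilinear identity
$\sum h_i\,\psi(a_i,b_i,c_i,d_i)=0$ valid on $\OO$, where $h_i\in T$ and
$a_i,b_i,c_i,d_i\in A$.

\begin{proposition}\label{six}
Let $B$ be a quadratic algebra over $S$, and let $\omega$ be an $S$-multilinear function of
four arguments on $B$, with values in an $S$-module, which vanishes when an argument is $1$.
If $\omega$ satisfies the relations for $\psi$ of degree $\le6$, then it satisfies all
relations for $\psi$.
\end{proposition}

\begin{proof}
Fix values of the variables in $B$. We construct, on multilinear parts of $T_D$, a $T$-linear
map $\lambda$ which sends $\psi(a,b,c,d)$ to $\omega(a,b,c,d)$ and kills $H\cap T_D$. By
Proposition \ref{sft}, this suffices.

\textit{Step 1. Definition on $t(D)$.} The planar trees with a given cyclic order of leaves are
the vertices of an associahedron. Its edges are the elements $t((a,b,c)d)$, and the linear
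relations between them are generated by its $2$-faces. Passing to $C$ imposes only the
skew-symmetry of $\psi$. The pentagonal faces are instances of a relation of degree $5$.
The square faces require
\begin{equation}\label{sq}
\omega(a,b,c,U(d,e,f))=\omega(d,e,f,U^*(a,b,c)),
\end{equation}
where $U$ is a product of multiplication operators and $U^*$ is its adjoint, well defined by
Lemma \ref{root}.

For $U=1$ this is a relation of degree $6$. For $U=V_x:=L_x+R_x$ it is the same relation times
$t(x)$, since $\kappa=0$ and associators are traceless. If (\ref{sq}) holds for $U$, it holds
for $U\operatorname{ad}x$: expand $[x,(d,e,f)]$ into associators by (\ref{sagle}), apply
(\ref{sq}), and collect the terms by the relation of degree $5$ which expresses (\ref{sagle}).
These cases exhaust all $U$, by two standard facts \cite{zsss}:
\begin{equation}\label{jord}
\begin{gathered}
[\,\cdot\,,z]\text{ and }(\,\cdot\,,y,z)\text{ are derivations of the product }\circ;\\
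(x\circ y)\circ z-x\circ(y\circ z)\text{ is a combination of double commutators.}
\end{gathered}
\end{equation}
Indeed, they allow us to move all $V$'s to the left of all $\operatorname{ad}$'s and to merge
them.

\textit{Step 2. Extension to $T_D$.} Put $\ell(u)=\lambda(t(u))$ for $u\in D$. We have
\begin{equation}\label{ell}
\ell(u(x\circ y))=t(x)\ell(uy)+t(y)\ell(ux)-(t(x)t(y)-t(xy))\ell(u),
\end{equation}
because for $u=(a,b,c)$ and $u=(a,b,c)d$ this is a relation of degree $5$ or $6$.
Let $u$ be an associator, so that $t(u)=0$ and $\ell(u)=0$, and let $v\in D$. Expanding both
sides of $\ell(u(v\circ x))=\ell(v(u\circ x))$ by (\ref{ell}) gives
$t(v)\ell(ux)=t(ux)\ell(v)$. Hence $t(v)\ell(v')=t(v')\ell(v)$ for all $v,v'\in D$.
The ideal $T_D$ is generated by linear forms in a symmetric algebra, so these are the only
conditions needed to extend $\lambda$.

\textit{Step 3. Vanishing on $H\cap T_D$.} The multilinear part of degree $n$ of $T/T_D$ has a
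basis indexed by permutations $\sigma$, with one trace for each cycle. Identify $\sigma$ with
the monomial $\prod z_{i\sigma(i)}$ in the entries of a generic matrix. A partial permutation
consists of paths and cycles, that is, of words and traces of words. So a $3\times3$ minor
times a monomial corresponds, up to sign, to a value of $\chi$ on three words times a product
of traces.

The syzygies of the $3\times3$ minors are generated by the linear ones \cite{lascoux}.
A linear syzygy occurring in a multilinear part involves four distinct rows and four distinct
columns. Therefore all multilinear syzygies of the values of $\chi$ in $T/T_D$ are sums of
multiples of instances of syzygies of degree $4$. A syzygy of degree $4$ holds in $T$ as well,
for its value there lies in $T_D(4)$ and vanishes on $\OO$.

Consequently, multilinear elements of $H\cap T_D$ lie in $H\,T_D+T\chi(D,A,A)$. The map
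$\lambda$ kills the first summand because $B$ is quadratic, and the second by (\ref{ell}).
\end{proof}

\section{The elements invisible to Lie algebras and octonions}

Let $G$ be the space of elements of $\Psi$ vanishing on $\MM$. Let $I(n)$ be the space of
$G_2$-invariant $n$-linear forms on $\MM$ vanishing on the pure quaternions. Restriction to
the pure quaternions gives all $SO_3$-invariants, so $i_n:=\dim I(n)=a_n-r_n$, where $a_n$ and
$r_n$ count the invariant $n$-linear forms for $G_2$ and $SO_3$. Starting from $n=0$, these
numbers are (see \cite{btwz} for a recurrence and a closed generating function for $a_n$):
\begin{align*}
a_n&=1,0,1,1,4,10,35,120,455,1792,7413,\dots\\
r_n&=1,0,1,1,3,6,15,36,91,232,603,\dots
\end{align*}

Put $\{a,b,c\}=\frac12[[a,b],c]-\frac16J(a,b,c)$. On $\MM$ we have
\begin{equation}\label{triple}
\{a,b,c\}=t(bc)a-t(ac)b,
\end{equation}
and hence
\begin{multline}\label{scalar}
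2\,t(yz)\,\psi(a,b,c,d)=\psi(\{a,y,z\},b,c,d)+\psi(a,\{b,y,z\},c,d)\\
+\psi(\{a,b,z\},y,c,d).
\end{multline}

View $\psi$ as a map $\Lambda^4M\to\Psi$. It kills the elements
$$
\mu=a\wedge b\wedge[a,b]\wedge c,\qquad
\theta(x_1,\dots,x_5)=\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge\cdots,
$$
where the dots stand for the three remaining variables. For $\theta$ this follows from
$\Sk\langle x_5,[[x_1,x_2],[x_3,x_4]]\rangle=0$. Call a variable $w$ \textit{exposed} in a
combination of terms $w\wedge\cdots$. Modulo the linearizations of $\mu$ and terms with $w$
exposed, $[w,e]\wedge x_1\wedge x_2\wedge x_3$ is skew-symmetric in $e,x_1,x_2,x_3$, so
\begin{equation}\label{expose}
[w,e]\wedge x_1\wedge x_2\wedge x_3\equiv\tfrac14\theta(w,e,x_1,x_2,x_3).
\end{equation}
By induction, any variable of a multilinear element of $\Lambda^4M$ can be exposed modulo
instances of $\mu$ and $\theta$.

\begin{lemma}\label{low}
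Evaluation on $\MM$ maps $\Psi(n)$ onto $I(n)$, and $G(n)=0$ for $n\le6$.
\end{lemma}

\begin{proof}
The $G_2$-invariants are trace polynomials \cite{schwarz}. By the Razmyslov--Procesi theorem,
those in $I(n)$ come from $T_D$. Since $2ab=t(ab)+[a,b]$ on $\MM$, they are combinations of
products of factors $t(uv)$ with a value of $\psi$, all arguments being in $M$. Formula
(\ref{scalar}) absorbs these factors, which proves surjectivity.

It remains to bound $\dim\Psi(n)$ by $i_n=1,4,20$ for $n=4,5,6$. The case $n=4$ is clear.
The module $\Psi(5)$ is a quotient of $\Lambda^2\otimes\Lambda^3=(2,2,1)+(2,1^3)+(1^5)$, and
$\mu,\theta$ remove the first and last summands. Thus $\dim\JJ(4)=4$. This space is spanned by
the elements $J([c,d],e,f)$, so it is $\Lambda^2\otimes\Lambda^2$ modulo $(2,2)$.

Substituting commutators, we see that $\Psi(6)$ is a quotient of $15$ copies of $\Psi(5)$. Each
of the $45$ elements $\psi([a,b],[c,d],e,f)$ arises in two ways, which gives $45$ relations.
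The coefficients of a dependence between them form a tensor in $(\Lambda^2)^{\otimes3}$ which
is symmetric in the first two factors and has type $(2,2)$ in the last two. It is then
symmetric in all three factors and has no $\Lambda^4$-component in any two. By the Pl\"ucker
relations it has type $(3,3)$, which has dimension $5$. So $\dim\Psi(6)\le60-40$.
\end{proof}

Let $\alpha(y,z;a\wedge b\wedge c\wedge d)\in\Psi$ be half the right-hand side of
(\ref{scalar}). By Lemma \ref{low} it is symmetric in $y,z$ and skew-symmetric in $a,b,c,d$.
Thus $\alpha(y,z;f)$ is defined for all $f\in\Lambda^4M$. Put
$$
g(y,z;x_1,\dots,x_5)=\alpha(y,z;\theta(x_1,\dots,x_5))\in G(7).
$$
This element plays the role of Filippov's function $g$ from \cite{fil1}.

\begin{proposition}\label{gen}
The space $G$ is spanned by the instances of $g$. Moreover,
\begin{gather}
\alpha([y,e],z;f)+\alpha(y,[z,e];f)=\tfrac14g(y,z;e,\x)
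\quad\text{for }f=x_1\wedge\dots\wedge x_4,\label{inv}\\
g(y,y;y,\dots)=0,\qquad g(y,z;a,b,[a,b],\dots)=0.\label{hook}
\end{gather}
\end{proposition}

\begin{proof}
For a multilinear $f=f(w)\in\Lambda^4M$, consider the \textit{defect}
$$
\psi(f(\{a,b,c\}))-\alpha(b,c;f(a))+\alpha(a,c;f(b)).
$$
By (\ref{triple}) and Lemma \ref{low}, it is zero when $w$ is exposed. The variable $c$ is
exposed in $\mu$, and $\psi(\mu)=0$, so $\alpha(y,z;\mu)$ is symmetric in $y,z,c$. It vanishes
for $c=b$. Therefore $\alpha(c,c;\mu)$ is a $GL_2$-highest weight vector of weight $(2,3)$ in
$(b,c)$, and must be zero. Thus $\alpha(y,z;\mu)=0$, and all instances of $\mu$ have zero defect.

Now compare the defects of the two sides of (\ref{expose}). The identity
$$
[\{a,b,c\},e]=\{[a,e],b,c\}+\{a,[b,e],c\}+\{a,b,[c,e]\}
$$
holds in Lie algebras and in $\MM$, hence in $M$ by Lemma \ref{low}. Denote by $\delta(y,z;a)$
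the left-hand side of (\ref{inv}) for $f=a\wedge x_1\wedge x_2\wedge x_3$. The comparison gives
$$
\delta(b,c;a)-\delta(a,c;b)=\tfrac14g(b,c;e,a,\x)-\tfrac14g(a,c;e,b,\x).
$$
Lemma \ref{koszul}(i) yields (\ref{inv}). Both relations (\ref{hook}) follow from it.

Let $\bar\Psi$ be the quotient of $\Psi$ by the instances of $g$. In $\bar\Psi$ the instances
of $\theta$ also have zero defect, so every defect is zero. Suppose that $f$ is multilinear and
$\psi(f)=0$ in $\bar\Psi$. Then $\alpha(y,z;f)$ is unchanged when $y$ is exchanged with any
variable of $f$, so it is totally symmetric. But $\Psi$ has no nonzero symmetric elements, as
it vanishes in one variable. Therefore $\alpha(y,z)$ is a well-defined operator on $\bar\Psi$,
compatible with substitutions, and
\begin{equation}\label{leaf}
f(\{a,b,c\})=\alpha(b,c)f(a)-\alpha(a,c)f(b)\quad\text{for multilinear }f\in\bar\Psi.
\end{equation}

Formula (\ref{scalar}) is a formal consequence of (\ref{leaf}) and skew-symmetry. So it holds
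for the form $\alpha(u,v)\psi$ in place of $\psi$, with $\alpha(y,z)$ in place of $t(yz)$. This
says that $\alpha(y,z)$ and $\alpha(u,v)$ commute. Let $S$ be the commutative algebra generated
by all these operators. By (\ref{inv}), $\alpha$ is an invariant $S$-valued form on $M$.

Let $V$ be the quotient of $S\otimes M$ by the ideal generated by all
$\{a,b,c\}-\alpha(b,c)a+\alpha(a,c)b$. By (\ref{leaf}), both $\alpha$ and $\psi$ descend to $V$.
Define a product on $B=S\oplus V$ by $2ab=\alpha(a,b)+[a,b]$ for $a,b\in V$, and put $t(V)=0$.
Since $[[a,b],b]=2\{a,b,b\}$, we have $(ab)b=ab^2$, and similarly $b(ba)=b^2a$. So $B$ is a
quadratic algebra. Extend $\psi$ to a form $\omega\colon B^4\to\bar\Psi$ vanishing on $1$.

It is enough to test a relation for $\psi$ of degree $\le6$ on arguments equal to $1$ or lying
in $M$. Expanding all products turns it into an instance of an element of $\Psi$ of degree
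$\le6$ vanishing on $\MM$. This element is zero by Lemma \ref{low}. So Proposition \ref{six}
applies to $\omega$. Every multilinear element of $G$ gives a relation for $\psi$, and is
therefore zero in $\bar\Psi$.
\end{proof}

\section{Dimension sequence}

For $n=r+2\ge3$, let $N(n)$ be the space spanned by multilinear symbols $p(w,w';x_1,\dots,x_r)$,
skew-symmetric in $\x$, with
$$
p(w,w';\x)=(-1)^{r(r+1)/2}\,p(w',w;\x).
$$
Its dimension is $\binom n2$. We define $\pi\colon F(n)\to N(n)$ on a tree as a sum over
unordered pairs of leaves. The pair $\{w,w'\}$ contributes $\pm p(w,w';\x)$ if the tree equals
$\pm\langle[\dots[[w,x_1],x_2],\dots,x_r],w'\rangle$, and $0$ otherwise.

Let us check that the contribution of $\{w,w'\}$ to an instance of the Malcev relation is zero.
We may assume that $w,w'$ lie in different arguments of the relation, and that the other three
arguments are variables. The contribution then depends only on the skew-symmetrization of the
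relation over those three. The module $(2,2,1)$ has just one line of vectors skew-symmetric in
three given variables, and it is given by (\ref{sagle}). Every tree there contains a bracket of
two of the three variables, so it contributes $0$.

The map $\pi$ commutes with substitutions, if we let a commutator in one of the last $r$
arguments of $p$ give zero, and put
\begin{equation}\label{rule}
p([a,b],w;\x)=p(a,w;b,\x)-p(b,w;a,\x).
\end{equation}

\begin{lemma}\label{eight}
We have $G(7)\simeq(2,1^5)$. The map $\pi\colon G(n)\to N(n)$ is injective for $n=7,8$ and
surjective for $n\ge8$.
\end{lemma}

\begin{proof}
The element $\Sk\langle[\dots[x_1,x_2],\dots,x_7],x_8\rangle$ vanishes on Lie algebras and, by
dimension, on $\MM$. Its image is a nonzero multiple of $\Sk p$, which is nonzero in $N(8)$.
So $\pi(g)\ne0$ by Proposition \ref{gen}. Since $S^2\otimes\Lambda^5=(3,1^4)+(2,1^5)$, relation
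(\ref{hook}) gives $G(7)\simeq(2,1^5)$. This module occurs once in
$N(7)=\Lambda^2\otimes\Lambda^5$. After rescaling $\pi$, therefore,
\begin{equation}\label{model}
\pi\,g(y,y;\x)=\sum_i(-1)^{i-1}p(x_i,y;y,\hat\x_i).
\end{equation}

By (\ref{hook}) and Lemma \ref{koszul}, there is $P\in G(8)$, skew-symmetric in its last five
arguments, such that
$$
g(y,z;[a,b],\x)=P(a;y,z;b,\x)-P(b;y,z;a,\x),\qquad P(a;y,y;y,\dots)=0.
$$
From (\ref{rule}) and (\ref{model}) we get $\pi P(a;y,y;\x)=-p(a,y;y,\x)$. Together with
$\Sk p$, these elements generate $N(8)$. Surjectivity for larger $n$ follows from (\ref{rule})
and Lemma \ref{koszul}(ii).

Applying (\ref{inv}) to $\theta(\x)$ gives
\begin{equation}\label{inv5}
g([y,e],z;\x)+g(y,[z,e];\x)=\sum_i(-1)^{i-1}P(x_i;y,z;e,\hat\x_i).
\end{equation}
By (\ref{inv5}) and (\ref{hook}), the element $g([a,b],z;\x)$ is totally skew-symmetric modulo
the values of $P$. So $G(8)$ is a quotient of
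$$
(1^8)+\Lambda^1\otimes(2,1^5)=(1^8)+(2,1^6)+(2,2,1^4)+(3,1^5).
$$
Put $z=x_1=y$ in (\ref{inv5}). The right-hand side becomes $P(y;y,y;e,x_2,\dots)$. By
(\ref{hook}), the left-hand side becomes $-g(y,y;[y,e],x_2,\dots)=-P(y;y,y;e,x_2,\dots)$. Hence
\begin{equation}\label{yyy}
P(y;y,y;\x)=0.
\end{equation}
This removes $(3,1^5)$, and $\dim G(8)\le1+7+20=\dim N(8)$.
\end{proof}

From now on, whenever $G(n)\to N(n)$ is known to be bijective, we regard the symbols $p$ of
degree $n$ as elements of $G(n)$.

\begin{lemma}\label{nine}
In $G(9)$ we have $p(w,w';[a,b],x_1,\dots,x_5)=0$.
\end{lemma}

\begin{proof}
Since $g(y,z;[a,b],c,d,[c,d],e)=0$, Lemma \ref{koszul}(i) gives $P(a;y,z;b,c,d,[c,d],e)=0$.
By Lemma \ref{koszul}(ii),
$$
P(a;y,z;[c,d],\x)=Q(a,c;y,z;d,\x)-Q(a,d;y,z;c,\x),
$$
with $Q$ skew-symmetric in its last five arguments. We first show that $Q=0$.

Expand $g(y,z;[a,b],[c,d],\x)=-g(y,z;[c,d],[a,b],\x)$ and use Lemma \ref{koszul}(i) twice. This
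shows that $Q$ is symmetric in its first two arguments. The same lemma, applied to (\ref{yyy})
and to $P(a;y,y;y,\dots)=0$, gives
$$
Q(y,c;y,y;\x)=0,\qquad Q(a,c;y,y;y,\dots)=0.
$$
By the linearizations of the first equation, if two of the first four arguments of $Q$ equal
$y$, and the other two are $u,v$, then the value is a multiple of $Q(u,v;y,y;\x)$. So $Q$
vanishes whenever three of its nine arguments coincide. All diagrams in the module generated by
$Q$ thus have at most two columns.

An operator $U$ on $M$ acts on a function of $y,z$ by $(U\cdot f)(y,z)=f(Uy,z)+f(y,Uz)$, and
this action reverses commutators. Put $r_e(y)=[y,e]$ and $d(a,u)=[r_a,r_u]-r_{[a,u]}$. Formulas
(\ref{inv}) and (\ref{inv5}) describe $r_e\cdot\alpha$ and $r_e\cdot g$. Combining them with the
definition of $P$, we find
$$
(d(a,u)\cdot\alpha)(y,z;x_1\wedge\dots\wedge x_4)
=\tfrac12\sum_i(-1)^{i-1}P(x_i;y,z;a,u,\hat\x_i).
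$$
Identity (\ref{sagle}) says that $d(a,[b,c])+d(b,[c,a])+d(c,[a,b])=0$. Hence
$$
\sum_{\text{cyclic in }a,b,c}\ \sum_i(-1)^{i-1}Q(x_i,a;y,z;b,c,\hat\x_i)=0.
$$
Put $x_1=a$, and let $\mathbf v=(a,b,c,x_2,x_3,x_4)$. The equation becomes
$\sum_j(-1)^{j-1}Q(a,v_j;y,z;\hat{\mathbf v}_j)=0$. This expression is the highest weight vector
of the summand $(2,1^5)$ of $S^2\otimes\Lambda^5$, in the arguments other than $y,z$. So the
module generated by $Q$ is a quotient of $S^2\otimes(3,1^4)$, where all diagrams have at least
three columns. Therefore $Q=0$.

It follows that $p(a,y;y,[c,d],\dots)=0$. Thus
$\varepsilon(c,d;w,w',\x):=p(w,w';[c,d],\x)$ is skew-symmetric in its last seven arguments.
By (\ref{rule}) and (\ref{model}),
\begin{equation}\label{yslot}
g([a,b],z;\x)=-\tfrac12\sum_i(-1)^{i-1}
\big(p(a,x_i;b,z,\hat\x_i)-p(b,x_i;a,z,\hat\x_i)\big)
\end{equation}
in $G(8)$. So $g([a,b],[c,d];\x)=-5\,\varepsilon(c,d;a,b,\x)$. The left-hand side is symmetric
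in the two commutators, hence $\varepsilon$ is skew-symmetric in all nine arguments.

By Shestakov's theorem \cite{sh}, the skew-symmetric elements of $M(8)$ form a one-dimensional
space. That space already comes from the summand $(2,1^7)$ of $N(9)$, which occurs in $F(9)$
by Lemma \ref{eight}. So $F(9)$ does not contain $(1^9)$, and $\varepsilon=0$.
\end{proof}

\begin{theorem}\label{main}
A multilinear element $f\in M(n)$, $n\ge2$, is zero if and only if it vanishes on Lie algebras,
vanishes on $\MM$, and $\pi\langle f,x_{n+1}\rangle=0$. As an $S_{n+1}$-module,
$$
\malc(n)\simeq\mathcal Lie(n)\oplus I(n+1)\oplus G(n+1),
$$
where
$$
G(m)\simeq\begin{cases}
0,&m\le6,\\
(2,1^5),&m=7,\\
\Lambda^2\otimes\Lambda^{m-2},&m\ge8,\ m\equiv0,3\pmod4,\\
S^2\otimes\Lambda^{m-2},&m\ge8,\ m\equiv1,2\pmod4.
\end{cases}
$$
In particular, for $n\ge7$,
$$
\dim\malc(n)=(n-1)!+a_{n+1}-r_{n+1}+\binom{n+1}2.
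$$
\end{theorem}

\begin{proof}
By Lemmas \ref{root}, \ref{low} and \ref{eight}, it remains to show that $G(m)\to N(m)$ is
injective for $m\ge9$. We prove by induction on $m\ge8$ that this map is bijective, and that
the symbols $p$ of degree $m$ have two further properties:
\begin{enumerate}
\item[(a)] $p(w,w';\x)$ vanishes when some $x_i$ is a commutator;
\item[(b)] $X(a,b;c,d;\x):=p([c,d],a;b,\x)-p([c,d],b;a,\x)$ is symmetric or skew-symmetric
under the exchange of the pairs $(a,b)$ and $(c,d)$.
\end{enumerate}

Let $m=8$. Then (a) is Lemma \ref{nine}. For (b), compute $g([c,d],y;[a,b],\x)$ in two ways.
The formula for $P$ gives $-\frac12X(a,b;c,d;y,\x)$, while (\ref{yslot}) gives
$\frac12X(c,d;a,b;y,\x)$.

Assume the statement for $m$. Clearly $X$ vanishes for $x_1=a$, $x_2=b$. By (b), it vanishes for
$x_1=c$, $x_2=d$. By Lemma \ref{koszul}(i), $p([c,d],w;c,d,\dots)=0$. So
$$
p([c,d],w;\x)=p'(c,w;d,\x)-p'(d,w;c,\x)
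$$
for some $p'\in G(m+1)$ skew-symmetric in its last $m-1$ arguments. Now $X$ is the
skew-symmetrization of $p'(c,a;d,b,\x)$ over $a,b$ and over $c,d$. By (b) and two applications
of Lemma \ref{koszul}(i), $p'$ is symmetric or skew-symmetric in its first two arguments.

By Proposition \ref{gen}, $G(m+1)$ is spanned by substitutions of commutators into $G(m)$.
By (a), it is spanned by the values of $p'$. Hence $\dim G(m+1)\le\binom{m+1}2$, the surjection
onto $N(m+1)$ is bijective, and $p'$ is the symbol $p$ of degree $m+1$. Property (a) passes from
$p$ to $p'$ by Lemma \ref{koszul}(i). The function $X$ for $p'$ is $\pm p([a,b],[c,d];\x)$,
which gives (b).
\end{proof}

With the sign convention of \cite{dz}, the Poincar\'e series of the Malcev operad is therefore
\begin{multline*}
g_{\malc}(x)=-\log(1+x)+\sum_{n\ge3}(-1)^n\frac{i_{n+1}}{n!}x^n
+\Big(\frac{x^2}2-x\Big)e^{-x}\\
+x-\frac32x^2+x^3-\frac5{12}x^4+\frac18x^5-\frac1{48}x^6.
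\end{multline*}

\begin{corollary}
The free Malcev algebra of rank $4$ embeds into a product of a free Lie algebra and copies of
$\MM$. The free Malcev algebras of ranks $3$ and $4$ satisfy the same identities.
\end{corollary}

\begin{proof}
All diagrams in the restriction of $G(n+1)$ to $S_n$ have at least five rows, so they
contribute nothing in four variables. For the second claim, recall that $\MM$ is generated by
three elements, and that free Lie algebras of finite rank embed into the one of rank $2$.
\end{proof}

The first assertion extends the main result of \cite{kornev} from rank $3$ to rank $4$. It fails
in rank $5$, because of $G(7)$.

\section{The radical of the alternative operad}

Define a Malcev polynomial $\gamma$ of degree $6$, and an element $\rho\in A$, by
$$
\langle\gamma(y;x_1,\dots,x_5),z\rangle=g(y,z;x_1,\dots,x_5),\qquad
\rho=\Sk\,[x_1,x_2]\circ(x_3,x_4,x_5).
$$
The element $\rho$ was found in \cite{sz}. On $\OO$ it is a multiple of $\psi(\theta)=0$. So both
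elements lie in $\rad$.

\begin{lemma}\label{content}
Let $f(a,b;c,d;x,y,z)$ be multilinear, skew-symmetric in each of its three groups of arguments,
and symmetric under the exchange of the first two groups. If it has type $(2,1^3)$ in its last
five arguments, then $f=0$.
\end{lemma}

\begin{proof}
The sum $\Omega$ of all transpositions acts on an irreducible module by the sum of the contents
of its diagram. The module generated by $f$ is a quotient of
$$
\Lambda^2\otimes(2,1^3)=(3,2,1^2)+(3,1^4)+(2^3,1)+(2^2,1^3)+(2,1^5),
$$
where $\Omega$ has eigenvalues $-3,-7,-6,-9,-14$.

Now apply $\Omega$ to $f$ directly. Transpositions inside the groups contribute $-1-1-3$.
The content sum of $(2,1^3)$ is $-5$, so the transpositions between the third group and each of
the other two contribute $-5+1+3=-1$. Those between the first two groups act on
$S^2\Lambda^2=(2,2)+(1^4)$ with eigenvalues $2$ and $-4$. So $(\Omega+5)(\Omega+11)f=0$, and
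$f=0$.
\end{proof}

\begin{theorem}\label{radical}
The radical of the free alternative algebra is generated, as a T-ideal, by $\rho$ and $\gamma$.
\end{theorem}

\begin{proof}
Let $\rad'\subseteq\rad$ be the T-ideal they generate. In this proof $M$, $M^2=[M,M]$ and $\JJ$
denote their images in $A$. Let $C'$ be the quotient of $C$ by the instances of $g$ and of
$\Sk t([x_1,x_2]([x_3,x_4]\circ[x_5,x_6]))$. By (\ref{jord}), the latter element is a nonzero
multiple of $t(\rho x_6)$. By (\ref{hook}), any variable of $g$ can be moved to the position of
$z$. So, by Lemma \ref{root}, a multilinear $f$ lies in $\rad'$ if and only if $t(fx)=0$ in $C'$
for a new variable $x$. By Proposition \ref{gen}, $G$ maps to zero in $C'$. In particular,
\begin{equation}\label{jrad}
\JJ\cap\rad\subseteq\rad'.
\end{equation}

\textit{Step 1. Reduction to proper elements.} Take an ordered basis of $M$ consisting of the
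variables, then lifts of a basis of $M^2/\JJ$, then a basis of $\JJ$. By (\ref{jord}), $A$ is
spanned by the ordered products $u_1\circ(u_2\circ(\cdots\circ u_k))$ of basis elements. The
derivations sending one variable to $1$ and the others to $0$ kill $M^2$ and preserve $\rad$.
Applying them to strip off the factors which are variables, we see that $\rad$ is generated by
those of its elements in which all factors lie in $M^2$. By the Poincar\'e--Birkhoff--Witt
theorem for $A/D$, in such an element every product has $u_k\in\JJ$.

\textit{Step 2. Reduction to two factors.} Alternative algebras satisfy $[c,d]\circ(c,d,x)=0$.
So $[c,d]\circ(x,y,z)$ has type $(2,1^3)$ modulo $\rad'$. Consider
$$
[a,b]\circ([c,d]\circ(x,y,z)).
$$
Its trace is symmetric in the two commutators, and by (\ref{jord}) so is its class modulo $\JJ$.
Lemma \ref{content} gives, for $u,v\in M^2$ and $j\in\JJ$,
\begin{equation}\label{three}
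v\circ(u\circ j)\in\JJ+\rad',\qquad t(v\circ(u\circ j))=0\text{ in }C'.
\end{equation}
Thus we need only consider multilinear elements $j+f\in\rad$ with $j\in\JJ$ and
$f\in M^2\circ\JJ$. On $\OO$ the first summand is traceless and the second is scalar, so both
vanish. By (\ref{jrad}), it remains to show that $f\in\rad'$.

\textit{Step 3. The element $f$ is skew-symmetric modulo $\rad'$.} The trace $t(f)$ comes from
$G$, so it is zero in $C'$. Substitute $x\circ y$ for a variable $y$ of $f$, and expand by the
derivation rules (\ref{jord}). Traces of products of three factors from $M^2$, one of them in
$\JJ$, vanish by (\ref{three}). What remains is
$$
t(x\circ f(y))+t(y\circ f(x))=0\quad\text{in }C'.
$$
This holds for every variable $y$, so $t(xf)$ is totally skew-symmetric, as required.

\textit{Step 4.} The second relation of (\ref{three}) means that $u\circ j$ commutes with
everything modulo $\rad'$. Hence
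\begin{equation}\label{move}
[u,a]\circ j\equiv u\circ[a,j]\pmod{\rad'}\qquad(a\in M).
\end{equation}
Using this and Step 3, we may assume that $f=\Sk\,[x_1,x_2]\circ j$, where $j\in\JJ$ is
skew-symmetric of degree $k\ge3$. By (\ref{jrad}), only the $G_2$-equivariant map
$\Lambda^k\MM\to\MM$ defined by $j$ matters. For $k\ge7$ there is no such nonzero map. For
$k=5,6$ it is unique up to a scalar, since $\Lambda^5\MM\simeq\MM\oplus\mathfrak g_2$ and
$\Lambda^6\MM\simeq\MM$.

If $k=3$, then $f$ is a multiple of $\rho$.

If $k=4$, then $j$ is a multiple of $\Sk\,[x_3,J(x_4,x_5,x_6)]$, by (\ref{sagle}). By
(\ref{move}), $f$ is congruent to a multiple of $\Sk J(x_1,x_2,x_3)\circ J(x_4,x_5,x_6)=0$.

If $k=5$, the perfect pairing of $\Lambda^2\MM$ with $\Lambda^5\MM$ pairs their two copies of
$\MM$ nontrivially. So $f$ can vanish on $\OO$ only if $j$ does.

If $k=6$, put $j_4=\Sk\{x_5,x_6,[x_7,x_8]\}\in\JJ$ and $j_6=\Sk\,[[x_3,x_4],j_4]$. By
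(\ref{triple}), the form $\Sk t(j_6x_9)$ on $\MM$ is a nonzero multiple of $\varphi\wedge\psi$,
where $\varphi(a,b,c)=t([a,b]c)$. This form is nonzero, since $\psi$ is proportional to the Hodge
dual of $\varphi$. So we may take $j=j_6$. Then (\ref{move}) makes $f$ congruent to a multiple
of $\Sk\,[[x_1,x_2],[x_3,x_4]]\circ j_4=0$.
\end{proof}

\begin{corollary}
For all $n\ge1$,
$$
\dim\alt(n)-\dim\rad(n)=n!+\sum_k\binom{n+1}k(a_k-r_k)-\binom n4.
$$
\end{corollary}

\begin{proof}
By Steps 1 and 2, the multilinear elements of $D/\rad$ of degree $k$ with all factors in $M^2$
form the direct sum of the images of $\JJ$ and $M^2\circ\JJ$. By Lemma \ref{low}, these have
dimensions $i_{k+1}$ and $i_k$, except that the second is zero for $k=4$. The derivations of
Step 1 show that the products of such elements with ordered products of the remaining variables
are independent. Hence
$$
\dim(D/\rad)(n)=\sum_k\binom nk(i_{k+1}+i_k)-\binom n4,
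$$
and $\dim(A/D)(n)=n!$.
\end{proof}

The first values are $1,2,7,32,174,1048,6895$. Comparing them with the values
$1,2,7,32,175,1080$ of $\dim\alt(n)$ computed in \cite[Lemma 2]{dz}, we get $\dim\rad(5)=1$ and
$\dim\rad(6)=32$.

The free alternative algebra of rank $3$ has zero radical \cite{ilt}, and the variety it
generates contains $\OO$ and all associative algebras. So Theorem \ref{radical} is also a
counterpart of Artin's theorem for three generators: modulo the alternative laws, the identities
common to all $3$-generated alternative algebras are exactly the consequences of $\rho=0$ and
$\gamma=0$.

\section{Questions}

To finish the computation of the Poincar\'e series of $\alt$, one has to find the dimensions of
the T-ideal generated by $\rho$ and $\gamma$. Does it have a combinatorial model, as $G$ does?

Theorem \ref{main} decides whether given elements of $M$ are linearly independent, but does not
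exhibit a basis of monomials. Is there a natural one, perhaps assembled from Lyndon words and
Kuperberg's webs \cite{kup}?

Finally, our arguments use characteristic zero throughout, including the positivity of a sum of
squares in Proposition \ref{sft}. For which primes does the dimension sequence of $\malc$
remain the same?

\end{document}
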